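\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\nil}{\mathfrak{nil}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreme}{Th\'eor\`eme}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Torsion of quadratic order in the homology of triangular matrices\\[8pt]
\large Torsion d'ordre quadratique dans l'homologie des matrices triangulaires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nil_n$ be the Lie ring of strictly upper triangular integer
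$n\times n$ matrices. Its homology is known to contain torsion of every
prime power order $q\le n-2$, and one further case, $q=n=8$, was found by
Lampret and Vavpeti\v{c}. We show that, for every prime $p$, the orders of
$p$-torsion admit no linear bound in $n$: the group $\Z/p^m$ is a direct
summand of $H_*(\nil_n;\Z)$ whenever $p^m\le n^2/(9p)$. This follows from
an exact formula for the $p$-primary exponent of a family of weight
summands. The general upper bound is cubic, and we do not close the gap
between the two.

\medskip
\noindent{\bf R\'esum\'e.}
Soit $\nil_n$ l'anneau de Lie des matrices enti\`eres strictement
triangulaires sup\'erieures de taille $n$. Nous montrons que $\Z/p^m$ est
un facteur direct de $H_*(\nil_n;\Z)$ d\`es que $p^m\le n^2/(9p)$. Quel que
soit le nombre premier $p$, l'ordre de la $p$-torsion n'admet donc aucune
borne lin\'eaire en $n$.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

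L'homologie rationnelle de $\nil_n$ est donn\'ee par un th\'eor\`eme de
Kostant \cite{Kos}. Dwyer \cite{Dw} a montr\'e que l'homologie enti\`ere est
sans $p$-torsion lorsque $p>n-2$. Lampret et Vavpeti\v{c} \cite{LV} y ont
trouv\'e de la torsion d'ordre $q$ pour toute puissance $q\le n-2$ d'un
nombre premier, ainsi que pour $q=n=8$. Nous montrons que ce dernier
exemple appartient \`a une famille infinie.

\begin{theoreme}
Soit $q=p^m$, avec $p$ premier et $m\ge1$. Posons $d=1$ si $m$ est impair,
et $d=p$ sinon. Si $n\ge p^{\lceil m/2\rceil}\lceil2\sqrt d\,\rceil-p+2$,
alors $\Z/q$ est un facteur direct de $H_*(\nil_n;\Z)$. Si ce groupe
contient un \'el\'ement d'ordre $q$, alors $q\le(n^3-n)/24$.
\end{theoreme}

On part de deux polyn\^omes \`a racines enti\`eres, congrus modulo $q$. En
les \'evaluant sur des op\'erateurs de Jucys--Murphy, on obtient deux
vecteurs congrus d'une alg\`ebre ext\'erieure. Chacun satisfait la moiti\'e
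des \'equations d'un cocycle, et leur r\'eduction commune les satisfait
toutes.

\section{The Chevalley--Eilenberg complex and its weight summands.}

The rational homology of the Lie ring $\nil_n$ of strictly upper triangular
integer matrices is given by a theorem of Kostant, see \cite{Kos}. Much
less is known about the torsion. Dwyer \cite{Dw} proved that there is no
$p$-torsion for primes $p>n-2$. Lampret and Vavpeti\v{c} \cite{LV} showed
that every prime power $q\le n-2$ occurs as the order of a class, and they
computed the homology for $n\le8$. They also found a class of order $8$ in
$H_*(\nil_8;\Z)$. To our knowledge, this has remained the only known case
with $q>n-2$.

This leaves the question whether the linear bound is nevertheless of the
right order of magnitude. In this paper, we answer it in the negative for
every prime, by constructing torsion whose order is quadratic in $n$. The
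case $q=n=8$ is the smallest one in which the construction exceeds $n-2$.
We fall short of finding the exact rate of growth: Theorem~\ref{thm:main}
places it between $n^2$ and $n^3$.

Set $[n]:=\{1,\dots,n\}$, and let $E_{ij}$ denote the matrix units. Homology
is always taken with integer coefficients. It is computed by the complex
$C_*=\Lambda^*\nil_n$, with
\[
\partial(x_1\wedge\dots\wedge x_k)=\sum_{a<b}(-1)^{a+b}\,[x_a,x_b]\wedge
x_1\wedge\dots\widehat{x_a}\dots\widehat{x_b}\dots\wedge x_k .
\]
This complex has a basis of {\it monomials} $\bigwedge_{(i,j)\in S}E_{ij}$,
one for each set $S$ of pairs $i<j$.

\begin{definition}
The {\bf weight} of the monomial indexed by $S$ is the vector $w\in\Z^n$
with
\[ w_i=i+|\{j:(i,j)\in S\}|-|\{j:(j,i)\in S\}|. \]
We set $c(w):=\frac12\sum_{i=1}^n(i^2-w_i^2)$.
\end{definition}

The monomials of weight $w$ span a subcomplex $C_*(w)$, on which the adjoint
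action of $E_{ii}$ is multiplication by $w_i-i$. We denote its homology by
$H_*(w)$, so that $H_*(\nil_n)=\bigoplus_wH_*(w)$.

The first proposition is an integral form of classical results of Kostant
\cite{Kos} and of Casselman and Osborne \cite{CO}. We include the argument,
since we need it over $\Z$.

\begin{proposition}\label{prop:ann}
Let $n\ge2$, and let $w$ be the weight of a monomial.
\begin{enumerate}
\item[(1)] Every coefficient of $\prod_{i}(x-w_i)-\prod_{i}(x-i)$
annihilates $H_*(w)$. In particular, so does $c(w)$.
\item[(2)] We have $w\in[n]^n$ and $0\le c(w)\le(n^3-n)/24$. If $c(w)=0$,
then $H_*(w)\cong\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\fn=\nil_n$, let $\fh$ be the diagonal integer matrices, and set
$\fb=\fh\oplus\fn$. Let $z$ be a central element of the enveloping ring $U$
of $\gl_n(\Z)$. Since $z$ commutes with $\fh$, the
Poincar\'e--Birkhoff--Witt theorem gives $z\in\varphi_z+\fn U$, where
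$\varphi_z\in U(\fh)$ is an integer polynomial in $E_{11},\dots,E_{nn}$.

Choose a resolution $F_*$ of the trivial module $\Z$ by free $U$-modules.
Multiplication by $z$ lifts the scalar $\varphi_z(0)$, hence it is
$U$-linearly homotopic to that scalar. On $F_*/\fn F_*$ it coincides with
the action of $\varphi_z$. Since $F_*$ is free over $U(\fb)$, it has a
$U(\fb)$-linear comparison map to the standard resolution
$U(\fn)\otimes\Lambda^*\fn$, on which $\fh$ acts by the adjoint action. Both
resolutions are free over $U(\fn)$, so this map induces an $\fh$-linear
isomorphism $H_*(F_*/\fn F_*)\cong H_*(\fn)$. It follows that
$\varphi_z(\gamma)-\varphi_z(0)$ annihilates $H_*(w)$, where
$\gamma_i=w_i-i$.

The Capelli determinant, suitably shifted, is a polynomial $z(x)\in U[x]$
with central coefficients, which acts on the irreducible representation of
highest weight $\nu$ by $\prod_i(x-\nu_i-n-1+i)$, see \cite[Section
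7.1]{Mol}. For such a representation $M$, the quotient $M/\fn M$ is the line
of weight $(\nu_n,\dots,\nu_1)$. Hence
$\varphi_{z(x)}(\gamma)=\prod_i(x-\gamma_i-i)$ for all nondecreasing
$\gamma\in\Z^n$, and therefore for all $\gamma$. This proves the first claim
of (1). As $\sum w_i=\sum i$, the coefficient of $x^{n-2}$ in (1) is $c(w)$.

For (2), associate to $S$ the tournament on $[n]$ in which a pair $i<j$ is
directed from $i$ to $j$ exactly when $(i,j)\in S$. The outdegree of $i$ is
$w_i-1$, so $w_i\in[n]$, and the number of cyclic triangles is
$\binom n3-\sum_i\binom{w_i-1}2=c(w)$. Thus $c(w)\ge0$. If $c(w)=0$, the
tournament is transitive, hence determined by its outdegrees, and $C_*(w)$
has rank one. Finally, $\sum w_i^2\ge n(n+1)^2/4$ gives the upper bound.
\end{proof}

For certain weights, the lowest homology group can be detected inside a
smaller exterior algebra. Let $n=s+t$, and let
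$\Lambda=\Lambda^*(\Z^s\otimes\Z^t)$, with generators $\xi_{ij}$, for
$i\in[s]$, $j\in[t]$. It carries commuting actions of $\gl_s(\Z)$ and
$\gl_t(\Z)$. We refer to their weights as {\it row weights} and {\it column
weights}. In either of these two Lie rings, we call $E_{ij}$ a {\it raising
operator} if $i<j$, and a {\it lowering operator} if $i>j$.

\begin{proposition}\label{prop:low}
Let $y\in\Lambda$ have degree $k$, row weight $\mu$, and column weight
$\nu$. Assume that some coefficient of $y$ is prime to $q$, and that all
raising operators of $\gl_s$ and of $\gl_t$ send $y$ into $q\Lambda$. Then
$H_k(w)$ surjects onto $\Z/q$, where
\begin{equation}\label{eq:w}
w=(1+\mu_s,\;2+\mu_{s-1},\dots,\;s+\mu_1,\;s+1-\nu_1,\dots,\;s+t-\nu_t).
\end{equation}
\end{proposition}

\begin{proof}
The elements $E_{ab}$ with $a\le s<b$ span an abelian ideal of $\nil_n$. We
identify its exterior algebra with $\Lambda$ by $\xi_{ij}=E_{s+1-i,\,s+j}$.
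The remaining basis elements of $\nil_n$ act on $\Lambda$, up to sign, as
the lowering operators.

A monomial of weight $w$ has exactly $\sum_{a\le s}(w_a-a)=k$ factors in the
ideal. Hence $C_{k-1}(w)=0$, and $C_k(w)$ is the part of $\Lambda$ with row
weight $\mu$ and column weight $\nu$. A monomial of $C_{k+1}(w)$ has exactly
one factor outside the ideal, so its boundary lies in the image of a
lowering operator.

Give $\Lambda$ the inner product for which the monomials are orthonormal.
The lowering operators are adjoint to the raising ones. Therefore
$\langle y,-\rangle \bmod q$ vanishes on the boundaries in $C_k(w)$, and
defines a map $H_k(w)\to\Z/q$. This map is onto, because $y$ has a
coefficient prime to $q$.
\end{proof}

\section{The weight attached to a pair of sets.}

Fix a prime $p$. For a finite set $A$ of integers, we write
$f_A(x)=\prod_{a\in A}(x-a)$.

\begin{definition}
A pair $(A,B)$ of finite nonempty sets of integers is called
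{\bf admissible}, if $|A|=|B|$, $\min B=1$, $\max B<\min A$, and all
elements of $A\cup B$ are congruent to $1$ modulo $p$. Its {\bf modulus} is
the largest power of $p$ dividing all coefficients of $f_A-f_B$.
\end{definition}

\begin{proposition}\label{prop:exact}
Let $(A,B)$ be an admissible pair of modulus $q$, and let $n=\max A+1$. Then
there is a weight $w$ for $\nil_n$, such that $H_*(w)$ is finite, and its
$p$-primary part has exponent exactly $q$. In particular, $\Z/q$ is a direct
summand of $H_*(\nil_n)$.
\end{proposition}

\begin{remark}
The proof uses polynomials in Jucys--Murphy operators, acting on tensor
products as in Arakawa and Suzuki \cite{AS}. The idea of obtaining modular
homomorphisms from such polynomials appears in the work of Ellers and Murray
\cite{EM}, and of Lyle and Mathas \cite{LM}, on the homomorphisms of Carter
and Payne \cite{CP}. Adding several boxes of one residue, with symmetric
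polynomials acting on the result, is the setting of Chuang and Rouquier
\cite{CR}. Here we use these devices modulo a high power of $p$, with two
polynomials which are congruent even though their sets of roots need not be.
\end{remark}

We shall need three standard facts, see \cite{FH} for the first two, and
\cite[Section 4.1]{How} for the third. Let $V=\Z^s$, with basis
$e_1,\dots,e_s$. Let $V_\nu$ and $W_\nu$ be the irreducible representations
over $\Q$ of $\gl_s$ and of $\gl_t$ with highest weight $\nu$, and let
$\nu'$ denote the conjugate partition. For $I\subseteq[s]$, let
$\varepsilon_I\in\Z^s$ be its indicator vector, and set
$e_I=\bigwedge_{i\in I}e_i$.
\begin{itemize}
\item {\it Pieri's rule:} $\Lambda^rV\otimes V_\nu$ is the direct sum of the
$V_{\nu+\varepsilon_I}$, over those $I$ of size $r$ for which
$\nu+\varepsilon_I$ is a partition.
\item {\it Weyl's formula:}
$\dim V_\nu=\prod_{i<j}(\nu_i-\nu_j+j-i)/(j-i)$.
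\item {\it Skew duality:}
$\Lambda\otimes\Q\cong\bigoplus_\nu V_\nu\otimes W_{\nu'}$, over the
partitions with at most $s$ rows and at most $t$ columns.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Set $r=|A|$ and $s=2r$, and list $A\cup B$ as $c_1>\dots>c_s=1$. Let
$J=\{r+1,\dots,s\}$, so that $B=\{c_j:j\in J\}$. Define
\[
\kappa_i=c_i-(s+1-i),\qquad
\lambda=\kappa+\varepsilon_{[r]},\qquad \mu=\kappa+\varepsilon_J .
\]
Since $c_i-c_{i+1}\ge2$, the sequence $\kappa$ decreases strictly to
$\kappa_s=0$, so $\lambda$ and $\mu$ are partitions. Set $t=\lambda_1$; then
$s+t=c_1+1=n$. We take $w$ to be the weight (\ref{eq:w}), with this $\mu$
and with $\nu=\lambda'$.

The columns of $\lambda$ are those of $\kappa$, together with one column of
length $r$. The part of $\Lambda$ of column weight $\lambda'$ is therefore
identified, as a $\gl_s(\Z)$-module, with
\[
\Lambda^rV\otimes K,\qquad\text{where }K=\bigotimes_j\Lambda^{\kappa'_j}V,
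\]
and the monomial bases correspond up to sign. The monomial
$v_\kappa=\bigotimes_je_{[\kappa'_j]}$ is a highest weight vector. It
generates a copy of $V_\kappa$ in $K\otimes\Q$, which we fix. Set
\[
P=(\Lambda^rV\otimes K)\cap(\Lambda^rV\otimes V_\kappa),\qquad
v=e_J\otimes v_\kappa\in P .
\]
The monomial $v$ has row weight $\mu$.

\step{Step 1. The operators.}
For $a\in[r]$, define an endomorphism of the lattice $V^{\otimes r}\otimes K$
by
\[ X_a=s+\sum_{i,j\in[s]}E_{ij}^{(a)}E_{ji}^{(<a)}, \]
where $E^{(a)}$ acts on the $a$-th copy of $V$, and $E^{(<a)}$ acts
diagonally on $K$ and on the first $a-1$ copies of $V$.

The Casimir element $\sum E_{ij}E_{ji}$ acts on $V_\nu$ by
$\sum_i\nu_i(\nu_i+s+1-2i)$. Comparing its values on a tensor product and on
the two factors, we see that $s+\sum E_{ij}\otimes E_{ji}$ acts on
$V_{\nu+\varepsilon_{\{i\}}}\subseteq V\otimes V_\nu$ by $\nu_i+s+1-i$. Now
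decompose $V^{\otimes r}\otimes V_\kappa$ by applying Pieri's rule to one
copy of $V$ at a time. The summands are indexed by the ways of adding $r$
boxes to $\kappa$ in succession. If the $a$-th box lies in row $i$ and
column $j$, then $X_a$ acts on that summand by $s+j-i$.

For $f\in\Z[x]$, set $G_f=f(X_1)\cdots f(X_r)$. Its eigenvalue on a summand
depends only on the set of added boxes. Thus $G_f$ is a scalar on each
isotypic component of $V^{\otimes r}\otimes V_\kappa$, and it preserves
every submodule. Antisymmetrization identifies $\Lambda^rV$ with the lattice
of all alternating tensors in $V^{\otimes r}$. Hence $P$ is the intersection
of the lattice $V^{\otimes r}\otimes K$ with the submodule
$\Lambda^rV\otimes V_\kappa$. We conclude that $G_f$ preserves $P$, and
that:

\smallskip
\noindent $(i)$ $G_f$ acts on
$V_{\kappa+\varepsilon_I}\subseteq\Lambda^rV\otimes V_\kappa$ by the scalar
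$\prod_{i\in I}f(c_i)$;

\noindent $(ii)$ if $f\equiv g\pmod q$, then $(G_f-G_g)P\subseteq qP$.

\step{Step 2. Two congruent vectors.}
Set $y=G_{f_B}v$ and $z=G_{f_A}v$. Both lie in $\Lambda$, and have row
weight $\mu$ and column weight $\lambda'$. By $(ii)$, we have
$y-z\in q\Lambda$.

By $(i)$, the operator $G_{f_A}$ kills all summands of
$\Lambda^rV\otimes V_\kappa$ except $V_\mu$. So $z$ is a vector of weight
$\mu$ in $V_\mu$, and it is killed by the raising operators of $\gl_s$.

Likewise, $G_{f_B}$ kills all summands except $V_\lambda$. By skew duality,
$y$ lies in $V_\lambda\otimes W_{\lambda'}$. Since its column weight is
$\lambda'$, it is killed by the raising operators of $\gl_t$.

As $y-z\in q\Lambda$, the raising operators of both Lie rings send $y$ into
$q\Lambda$.

\step{Step 3. A coefficient prime to $p$.}
Let $\pi$ be the equivariant projection of $\Lambda^rV\otimes V_\kappa$ onto
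$V_\mu$. By $(i)$, we have $z=\prod(b-a)\cdot\pi(v)$, where here and below
the product is over $a\in A$ and $b\in B$.

The partial trace of $\pi$ over the factor $\Lambda^rV$ is an equivariant
endomorphism of $V_\kappa$, of trace $\dim V_\mu$. It is therefore the
scalar $\dim V_\mu/\dim V_\kappa$. Evaluating it on $v_\kappa$, we see that
this scalar is the sum, over all $I$ of size $r$, of the coefficients of
$e_I\otimes v_\kappa$ in $\pi(e_I\otimes v_\kappa)$. For $I\ne J$, the first
$r$ coordinates of $\kappa+\varepsilon_I$ have a larger sum than those of
$\mu$. So $\kappa+\varepsilon_I$ is not a weight of $V_\mu$, and
$\pi(e_I\otimes v_\kappa)=0$. Only $I=J$ remains, and by Weyl's formula the
coefficient of $v$ in $\pi(v)$ is
\[
\frac{\dim V_\mu}{\dim V_\kappa}=\prod\frac{a-b-1}{a-b}.
\]
The coefficient of $v$ in $z$ is thus $\pm\prod(a-b-1)$. It is congruent to
$\pm1$ modulo $p$, because $p$ divides every $a-b$. For the same reason $p$
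divides $q$, so the coefficient of $v$ in $y$ is prime to $p$ as well. By
Proposition~\ref{prop:low}, the group $H_{|\mu|}(w)$ surjects onto $\Z/q$.

\step{Step 4. The exponent.}
The first $s$ entries of $w$ are the numbers $\mu_i+s+1-i$, that is, the
elements of $A$ and of $B+1$. By \cite[Chapter I, (1.7)]{Mac}, the remaining
entries $s+j-\lambda'_j$ form the complement in $[n]$ of the set of numbers
$\lambda_i+s+1-i$, which is $(A+1)\cup B$. Hence
$c(w)=\sum_{a\in A}a-\sum_{b\in B}b>0$, and $H_*(w)$ is finite by
Proposition~\ref{prop:ann}. Moreover,
\[
\prod_i(x-w_i)-\prod_i(x-i)
=g(x)\bigl(f_A(x)f_B(x-1)-f_A(x-1)f_B(x)\bigr),
\]
for a monic $g\in\Z[x]$.

Let $q'$ be the exponent of the $p$-primary part of $H_*(w)$. By Step~3, it
is a multiple of $q$. By Proposition~\ref{prop:ann}, the last expression
vanishes modulo $q'$, and so $f_A(x)f_B(x-1)=f_A(x-1)f_B(x)$ in
$(\Z/q')[x]$. Modulo $p$, the polynomials $f_A(x)$ and $f_A(x-1)$ become
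$(x-1)^r$ and $(x-2)^r$, so they generate the unit ideal of $(\Z/q')[x]$.
Therefore $f_A$ divides $f_B$ in this ring. Both are monic of degree $r$,
hence $f_A\equiv f_B\pmod{q'}$, and $q'=q$.

Finally, a finite abelian $p$-group of exponent $q$ has a direct summand
$\Z/q$.
\end{proof}

\section{The main theorem.}

It remains to find admissible pairs whose modulus is large compared with
$\max A$. We build them from translates of one arithmetic progression. The
length of the progression and the size of the translation will each
contribute a power of $p$ to the modulus.

For $q=p^m$, with $p$ prime and $m\ge1$, set $d=1$ if $m$ is odd, and $d=p$
if $m$ is even, and define
\[ N(q)=p^{\lceil m/2\rceil}\,\lceil2\sqrt d\,\rceil-p+2 . \]

\begin{theorem}\label{thm:main}
Let $q=p^m$ be a prime power.
\begin{enumerate}
\item[(1)] If $n\ge N(q)$, then $\Z/q$ is a direct summand of
$H_*(\nil_n)$. In particular, this holds whenever $q\le n^2/(9p)$.
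\item[(2)] If $H_*(\nil_n)$ has an element of order $q$, then
$q\le(n^3-n)/24$.
\end{enumerate}
\end{theorem}

\begin{proof}
An element of order $q$ has a component of order $q$ in some $H_*(w)$, so
(2) follows from Proposition~\ref{prop:ann}.

We have $N(q)\le3p^{\lceil m/2\rceil}\sqrt d=3\sqrt{pq}$, so the second
claim of (1) follows from the first. The Lie ring $\nil_n$ is a retract of
$\nil_{n+1}$, since the last column is an ideal. By
Proposition~\ref{prop:exact}, it therefore suffices to find an admissible
pair of modulus $q$ with $\max A+1=N(q)$.

\step{The pair.}
Set $\alpha=\lceil m/2\rceil-1$ and $h=p^{\alpha+1}$, so that
$q=p^\alpha hd$. Let $\ell=\lfloor\sqrt d\rfloor$, and let
$d_u=\lfloor(d+u)/\ell\rfloor$, for $0\le u<\ell$. These numbers satisfy
\[
\ell\le d_0\le\dots\le d_{\ell-1}=\lceil d/\ell\rceil,\qquad
d_0+\dots+d_{\ell-1}=d .
\]
Take the progression $T_\alpha=\{1+pi:0\le i<p^\alpha\}\subseteq[h]$, and
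set
\[
B=\bigcup_{u=0}^{\ell-1}(T_\alpha+hu),\qquad
A=\bigcup_{u=0}^{\ell-1}\bigl(T_\alpha+h(u+d_u)\bigr).
\]
The numbers $u+d_u$ are distinct and at least $\ell$, so the pair is
admissible, and $\max A+1=h(\ell+\lceil d/\ell\rceil)-p+2$. This equals
$N(q)$. Indeed, in the three cases $d=\ell^2$, $\ell^2<d\le\ell^2+\ell$, and
$\ell^2+\ell<d\le\ell^2+2\ell$, the numbers $\ell+\lceil d/\ell\rceil$ and
$\lceil2\sqrt d\,\rceil$ are both equal to $2\ell$, $2\ell+1$, and
$2\ell+2$, respectively.

We have $\sum_{a\in A}a-\sum_{b\in B}b=p^\alpha hd=q$, so the modulus is at
most $q$. We must show that $f_A\equiv f_B\pmod q$.

\step{Translating one progression.}
Write $F_\alpha=f_{T_\alpha}$. We claim that its derivative satisfies
\begin{equation}\label{eq:der}
F_\alpha'\equiv0\pmod{p^\alpha}.
\end{equation}
There is nothing to prove for $\alpha=0$. Furthermore,
\[
F_{\alpha+1}(x)=\prod_{j=0}^{p-1}F_\alpha(x-jp^{\alpha+1})
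\equiv F_\alpha(x)^p\pmod{p^{\alpha+1}},
\]
and differentiating gives the induction step.

Write $F=F_\alpha$. For an integer $H$, Taylor's formula can be written as
\begin{equation}\label{eq:taylor}
F(x-H)=F(x)+\sum_{k\ge1}\frac{(-H)^k}{k}\cdot
\frac{(F')^{(k-1)}(x)}{(k-1)!}.
\end{equation}
By (\ref{eq:der}), the second factor of each term lies in $p^\alpha\Z[x]$.
The $p$-adic valuation of $k$ is at most $k-1$, and it is at most $k-2$ if
$p$ is odd and $k\ge2$.

\step{Case 1: $\ell=1$.}
Here $f_B=F$ and $f_A(x)=F(x-H)$, with $H=hd$. Since $p$ divides $H$, the
$p$-adic valuation of each $H^k/k$ is at least that of $H$. By
(\ref{eq:taylor}), we get $f_A\equiv f_B$ modulo $p^\alpha H=q$.

\step{Case 2: $\ell\ge2$.}
Then $d=p\ge5$ and $q=p^{2\alpha+2}$. If $H=hj$ with $j\in\Z$, then every
term of (\ref{eq:taylor}) with $k\ge2$ has valuation at least
$\alpha+k(\alpha+1)-(k-2)\ge2\alpha+2$. Hence
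\[ F(x-hj)\equiv F-jD\pmod q,\qquad\text{where }D=hF'. \]
By (\ref{eq:der}), the polynomial $D$ is divisible by $p^{2\alpha+1}$, so
$D^2\equiv pD\equiv0\pmod q$. Multiplying over the $\ell$ translates, we
obtain, modulo $q$,
\[
f_B\equiv F^\ell-\Bigl(\sum_uu\Bigr)DF^{\ell-1},\qquad
f_A\equiv F^\ell-\Bigl(p+\sum_uu\Bigr)DF^{\ell-1}.
\]
So $f_A\equiv f_B\pmod q$ in this case too.
\end{proof}

\begin{remark}
For a prime, $N(p)=p+2$, which is optimal by \cite{Dw}. We also have
$N(4)=6$ and $N(9)=11$. For every other prime power, $N(q)$ is smaller than
the threshold $q+2$ of \cite{LV}. Indeed,
$\lceil2\sqrt d\,\rceil\le p^{\lfloor m/2\rfloor}$ if $m\ge3$, or if $m=2$
and $p\ge5$. For example,
\[
N(8)=8,\quad N(16)=12,\quad N(25)=22,\quad N(27)=17,\quad N(32)=16 .
\]
For $q=8$ the pair is $A=\{5,7\}$, $B=\{1,3\}$, with $f_A-f_B=-8x+32$, and
the weight is $(2,4,5,7,2,4,5,7)$.
\end{remark}

\begin{remark}
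We do not know whether the largest order of $p$-torsion is $O(n^2)$.
Substantially larger torsion than ours can occur only in special weights.
If $H_*(w)$ has an element of order $q=p^m$, then
$\prod(x-w_i)\equiv\prod(x-i)\pmod q$. By the uniqueness in Hensel's lemma,
the congruence holds separately for the roots in each residue class
modulo~$p$. In each class, the two lists of roots thus have the same length,
at most $\lceil n/p\rceil$, and their sums are congruent modulo~$q$. Hence
$q<n\lceil n/p\rceil$, unless the two sums are equal in every class.
\end{remark}

\end{document}
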